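\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmLY}{Theorem LY}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathrm e}

\title[Divisibility of the instanton numbers of the quintic]{Cyclotomic expansions of basic hypergeometric series and divisibility of the instanton numbers of the quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every genus zero instanton number of the quintic threefold is divisible by $5^3$. This was conjectured by Clemens, and established by Lian and Yau in the degrees prime to $5$. We deduce it from $q$-analogs of two integrality theorems, one for the mirror maps of factorial ratios and one for instanton numbers. Both are obtained by computing the polar parts of basic hypergeometric series at all roots of unity.
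\end{abstract}

\maketitle

\section{Introduction}

The \emph{instanton numbers} of the quintic are the virtual numbers $n_d$ of rational curves of degree $d$ on a smooth hypersurface of degree five in $\mathbb P^4$. They are defined from the genus zero Gromov--Witten invariants $N_d$ by the relations $N_d=\sum_{r\mid d}n_{d/r}/r^3$. The first five are
$$
2875,\quad 609250,\quad 317206375,\quad 242467530000,\quad 229305888887625\,.
$$
Candelas, de la Ossa, Green, and Parkes \cite{COGP} discovered that they are governed by the factorial ratio $(5n)!/n!^5$. Set
$$
A_n(\varepsilon):=\frac{\prod_{k=1}^{5n}(5\varepsilon+k)}{\prod_{k=1}^n(\varepsilon+k)^5}\,,\qquad
\sum_{n=0}^\infty A_n(\varepsilon)x^n=F_0(x)+\varepsilon F_1(x)+O(\varepsilon^2)\,.
$$
The \emph{mirror map} $x(z)$ is the compositional inverse of $z=x\exp(F_1(x)/F_0(x))$. We write $\lambda(z):=\log(x(z)/z)$, and we use a prime for the derivation $z\,\mathrm d/\mathrm dz$. The mirror theorem of Givental \cite{Giv1} and Lian, Liu, and Yau \cite{LLY} states that
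\begin{equation}\label{eq:mirror}
\ee^{\varepsilon\lambda(z)}\sum_{n=0}^\infty A_n(\varepsilon)x(z)^n\equiv F_0(x(z))\big(1+\varepsilon^2\Psi'(z)-2\varepsilon^3\Psi(z)\big)\mod\varepsilon^4\,,
\end{equation}
where
$$
\Psi(z):=\sum_{d,r\geq1}\frac{n_d}{5}\,\frac{z^{dr}}{r^3}\,\cdot
$$
This identity is the only fact about the numbers $n_d$ that our proofs use.

The following arithmetic properties are known, although none of them is visible in \eqref{eq:mirror}.
\begin{itemize}
\item[(i)] The series $x(z)/z$ belongs to $\Z[[z]]$, and so does its fifth root.
\item[(ii)] The numbers $n_d$ are $p$-adic integers for every prime $p\geq7$.
\item[(iii)] The numbers $n_d$ are integers.
\end{itemize}
Property (i) is due to Lian and Yau \cite{LY2,LY3} and rests on Dwork's $p$-adic congruences. Kontsevich, Schwarz, and Vologodsky \cite{KSV} proposed to derive (ii) from the Frobenius action on $p$-adic cohomology, and Beukers and Vlasenko \cite{BV} gave an explicit proof. Property (iii) follows from the work of Ionel and Parker \cite{IP} in symplectic topology.

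The five numbers listed above are all multiples of $125$. That $5^3$ divides $n_d$ for every $d$ is a conjecture of Clemens, in the form studied by Lian and Yau \cite{LY1}. They proved the following part of it, under hypotheses of mirror symmetry and integrality which have since become theorems.

\begin{thmLY}
If $d$ is not divisible by $5$, then $n_d$ is divisible by $5^3$.
\end{thmLY}

To our knowledge, the case where $5$ divides $d$ has remained open. It is of a different nature. The coefficient of $z^d$ in the Yukawa coupling $5+5\Psi'''$ is $\sum_{k\mid d}k^3n_k$, so Theorem LY follows from a single congruence for this series modulo $5^3$. In a degree divisible by $5^s$, one needs a congruence modulo $5^{3s+3}$, and this at a prime which is excluded from (ii).

\subsection{Main results}

Our first result settles the conjecture.

\begin{thm}\label{thm:clemens}
For every positive integer $d$, the number $n_d$ is an integer divisible by $5^3$.
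\end{thm}

\begin{rem}
Since $\gcd(n_1,n_2)=125$, the greatest common divisor of the numbers $n_d$ is exactly $125$. Theorem \ref{thm:clemens} concerns virtual counts. It says nothing about Clemens' other conjecture, that a general quintic contains finitely many rational curves of each degree.
\end{rem}

The proof replaces congruences modulo growing powers of a prime by statements on the poles of rational functions of an indeterminate $q$. We write $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$ and $\omega_k:=q^k/(q^k-1)$.

The first step is a $q$-analog of the integrality of the mirror map, which holds for general factorial ratios. Let $(e_1,\dots,e_v)$ and $(f_1,\dots,f_w)$ be vectors of positive integers with the same sum, and let $M$ be the largest of all their coordinates. Their Landau function is $\Delta(s):=\sum_i\lfloor e_is\rfloor-\sum_j\lfloor f_js\rfloor$. Set
$$
Q_n:=\frac{\prod_i(q;q)_{e_in}}{\prod_j(q;q)_{f_jn}}\,,\qquad
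H_n:=\sum_ie_i\sum_{k=1}^{e_in}\omega_k-\sum_jf_j\sum_{k=1}^{f_jn}\omega_k\,,
$$
together with $F:=\sum_nQ_nx^n$ and $G:=\sum_nQ_nH_nx^n$. We let $F_0$ and $F_1$ denote the values of $F$ and $(q-1)G$ at $q=1$. For the vectors $(5)$ and $(1,1,1,1,1)$, these are the two series introduced above.

\begin{thm}\label{thm:qmirror}
Assume that $\Delta\geq1$ on $[1/M,1)$. Then there exist integers $\kappa_d$ and a series $P\in\Z[q][[x]]$ such that
\begin{equation}\label{eq:qmirror}
\frac GF=\sum_{d,r\geq1}\kappa_d\frac{x^{dr}}{q^r-1}+P\,.
\end{equation}
These integers satisfy $\exp(F_1/F_0)=\prod_{d\geq1}(1-x^d)^{-\kappa_d}$.
\end{thm}

\begin{rem}
The resulting integrality of $\exp(F_1/F_0)$ is a theorem of Delaygue \cite{Del}, which extends results of Lian and Yau \cite{LY2}, Zudilin \cite{Zud}, and Krattenthaler and Rivoal \cite{KR}. The proof given here does not use Dwork's congruences.
\end{rem}

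The second step is a $q$-analog of \eqref{eq:mirror} with integer coefficients. We return to the quintic. Let $\ell$ be a variable subject to $\ell^4=0$, and set $y:=\ee^\ell$. Define rational numbers $c_k$ by $x(z)=z\prod_{k\geq1}(1-z^k)^{c_k}$, and set
\begin{equation}\label{eq:aE}
a_n:=\frac{(y^5q;q)_{5n}}{(yq;q)_n^5}\,,\qquad
E(z,Y):=\exp\Bigg(\sum_{k,m\geq1}c_k\frac{(Y^m-1)z^{km}}{m(1-q^m)}\Bigg)\,.
\end{equation}
We consider the two series
$$
I_i:=\sum_{n=0}^\infty(yq^n)^i\,a_n\,E(z,yq^n)\,z^n\,,\qquad i\in\{0,1\}\,.
$$

\begin{thm}\label{thm:qinst}
The numbers $n_d/5$ are integers. There exist series $\alpha,\beta,P_2,P_3$ in $\Z[q^{-1},q][[z]]$ and integers $\mu_d,\nu_d$ such that $\alpha I_0+\beta I_1=1+\ell^2J_2+\ell^3J_3$, where
\begin{align}
J_2&=\sum_{d,r\geq1}\left(\frac{n_d}5\,\frac{dq^r}{(1-q^r)^2}+\mu_d\frac{r}{q^r-1}\right)z^{dr}+P_2\,,\label{eq:J2}\\
J_3&=\sum_{d,r\geq1}\left(\frac{n_d}5\,\frac{q^r(1+q^r)}{(1-q^r)^3}+\nu_d\frac{r^2}{q^r-1}\right)z^{dr}+P_3\,.\label{eq:J3}
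\end{align}
\end{thm}

In \eqref{eq:J3}, the number $n_d$ appears without the factor $d^3$. For this reason, one computation modulo $25$ is enough to prove Theorem \ref{thm:clemens} in all degrees.

\begin{rem}
The objects in Theorem \ref{thm:qinst} come from quantum $K$-theory. Up to normalization, $\sum_na_nz^n$ is the $K$-theoretic $I$-function of the quintic, and inserting $E$ is an instance of Givental's explicit reconstruction \cite{Giv2}. The principle that the expansion at $q=1$ controls the expansions at the other roots of unity is due to Givental and Tonita \cite{GT}. Formulas of the shape \eqref{eq:J2}--\eqref{eq:J3} were conjectured for the $K$-theoretic $J$-function by Jockers and Mayr \cite{JM} and by Garoufalidis and Scheidegger \cite{GS}, and proved geometrically by Chou and Lee \cite{CL}. We do not use these results. We give a direct proof which keeps track of integrality at every step, as is needed for reduction modulo $25$.
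\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:setup} describes the rings in which our $q$-analogs live and explains how integrality is read from polar parts. Theorem \ref{thm:qmirror} is proved in Section \ref{sec:mirror}. In Section \ref{sec:expansion}, we expand $I_0$ and $I_1$ at an arbitrary root of unity and obtain Theorem \ref{thm:qinst}. Theorem \ref{thm:clemens} is deduced in Section \ref{sec:div}, and Section \ref{sec:ex} contains two numerical illustrations.

\section{Rings of coefficients for the $q$-analogs}\label{sec:setup}

This section fixes notation and collects the elementary facts used throughout.

\subsection{Cyclotomic denominators}

Let $\phi_b$ be the $b$th cyclotomic polynomial, and set
$$
\cA:=\Z[q^{-1},q]\big[(1-q^k)^{-1}:k\geq1\big]\,.
$$
An element of $\Q\otimes\cA$ is a Laurent polynomial divided by a product of cyclotomic polynomials. If it has no pole at any root of unity, then it belongs to $\Q[q^{-1},q]$. As cyclotomic polynomials are monic, we also have
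\begin{equation}\label{eq:gauss}
\cA\cap\Q[q^{-1},q]=\Z[q^{-1},q]\,.
\end{equation}
All our integrality statements come from the next lemma. Similar arguments appear in the theory of admissible series \cite{KS} and of $q$-Gauss congruences \cite{Gor}.

\begin{lem}\label{lem:int}
Let $k\geq0$ be an integer, let $\xi_d$ and $\eta_d$ be rational numbers, and let $P\in\Q[q^{-1},q][[z]]$. Assume that
$$
\sum_{d,r\geq1}\left(\xi_d\frac{q^r(1+q^r)}{(1-q^r)^3}+\eta_d\frac{r^k}{q^r-1}\right)z^{dr}+P\in\cA[[z]]\,.
$$
Then all $\xi_d$ and $\eta_d$ are integers, and $P\in\Z[q^{-1},q][[z]]$.
\end{lem}

\begin{proof}
Suppose that $\xi_d$ and $\eta_d$ are integers for all $d<n$, and let $p_n$ be the coefficient of $z^n$ in $P$. The coefficient of $z^n$ in the given series shows that
$$
\xi_n\frac{q(1+q)}{(1-q)^3}+\frac{\eta_n}{q-1}+p_n\in\cA\,.
$$
By \eqref{eq:gauss}, the product of this element with $(1-q)^3$ lies in $\Z[q^{-1},q]$. Its expansion in powers of $s=q-1$ therefore has integer coefficients. This expansion is
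$$
2\xi_n+3\xi_ns+(\xi_n-\eta_n)s^2+O(s^3)\,,
$$
so $\xi_n$ and $\eta_n$ are integers. By induction this holds for all $n$. Then $P$ belongs to $\cA[[z]]$, and we apply \eqref{eq:gauss} again.
\end{proof}

\subsection{The coefficients of $I_0$ and $I_1$}\label{sec:coeff}

Since $(y-1)^2=\ell^2+\ell^3$ and $(y-1)^3=\ell^3$, the ring $\cA[y]$ is a free $\cA$-module with basis
\begin{equation}\label{eq:basis}
1,\quad y-1,\quad\ell^2,\quad\ell^3\,.
\end{equation}
With $Q_n=(q;q)_{5n}/(q;q)_n^5$, we have
\begin{equation}\label{eq:an}
a_n=Q_n\prod_{k=1}^{5n}\big(1+(y^5-1)\omega_k\big)\prod_{k=1}^n\big(1+(y-1)\omega_k\big)^{-5}\,.
\end{equation}
As $y-1$ is nilpotent, $a_n$ belongs to $\cA[y]$.

The $q$-binomial theorem gives
$$
\exp\Bigg(\sum_{m\geq1}\frac{(Y^m-1)z^m}{m(1-q^m)}\Bigg)=\sum_{n=0}^\infty\frac{(Y-1)(Y-q)\cdots(Y-q^{n-1})}{(q;q)_n}z^n\,.
$$
We will see in Corollary \ref{cor:ck} that the $c_k$ are integers. It then follows that $E(z,Y)\in\cA[Y][[z]]$, and hence that $I_0$ and $I_1$ belong to $\cA[y][[z]]$. It also follows that
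\begin{equation}\label{eq:Eqn}
E(z,q^n)=\prod_{k\geq1}(z^k;q)_n^{c_k}\in\Z[q][[z]]\,.
\end{equation}
Thus $z^nE(z,q^n)$ is a $q$-analog of $x(z)^n$, which explains the role of $E$.

\subsection{Expansions at a root of unity}\label{sec:local}

Let $\zeta$ be a root of unity of order $b\geq1$, and set $K:=\Q(\zeta)$. The substitution $q=\zeta\ee^t$ embeds $\Q(q)[\ell][[z]]$ in
$$
\cL:=K((t))[\ell][[z]]\,.
$$
We set $\cO:=K[[z,t]]$, and we call the elements of $\cO[\ell]$ \emph{regular}. Infinite sums in $\cL$ are taken $t$-adically, coefficient by coefficient. The exponential series converges on $tK[[t]]+\ell\cL+z\cL$.

For $c\in\Q$ and $i\geq3$, the power $(\ell+ct)^i$ is divisible by $t^{i-3}$. We may therefore substitute $u=\ell+ct$ in any series of $K[[z,u,t]]$, and the result is regular.

\section{The $q$-integrality of mirror maps}\label{sec:mirror}

In this section, we prove Theorem \ref{thm:qmirror} by computing the residue of $G/F$ at each root of unity. We use the formula for the cyclotomic valuation of a $q$-factorial ratio,
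\begin{equation}\label{eq:val}
Q_n=\prod_{b\geq2}\phi_b(q)^{\Delta(n/b)}\,,
\end{equation}
which holds because $\phi_b$ divides $(q;q)_N$ exactly $\lfloor N/b\rfloor$ times. See \cite{WZ}, and \cite{ABDJ2} for general $q$-Pochhammer symbols.

\begin{proof}[Proof of Theorem \ref{thm:qmirror}]
The function $\Delta$ is $1$-periodic and vanishes on $[0,1/M)$, so it is non-negative. Hence $F\in1+x\Z[q][[x]]$ and $G/F\in\cA[[x]]$.

Let $q=\zeta\ee^t$ with $\zeta$ of order $b$. The product of the factors $1-q^k$ with $b(i-1)<k\leq bi$ equals $-b^2it+O(t^2)$. For $0\leq s<b$, this gives
\begin{equation}\label{eq:lucas}
(q;q)_{bN+s}=(-b^2t)^NN!\,(\zeta;\zeta)_s\,(1+O(t))\,.
\end{equation}
Moreover, $\omega_k=1/(kt)+O(1)$ if $b$ divides $k$, and $\omega_k$ is regular otherwise. Let $h_m$ denote the value of $(q-1)H_m$ at $q=1$. We claim that, for $n=bm+r$ with $0\leq r<b$,
\begin{equation}\label{eq:res}
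Q_n(\zeta)=Q_m(1)Q_r(\zeta)\quad\text{and}\quad Q_nH_n=\frac{Q_m(1)h_mQ_r(\zeta)}{bt}+O(1)\,.
\end{equation}
The first equality is the $q$-Lucas congruence of \cite{ABDJ1}.

If $r/b<1/M$, then all the integers $e_ir$ and $f_jr$ are smaller than $b$. Thus $H_n=h_m/(bt)+O(1)$, and \eqref{eq:res} follows from \eqref{eq:lucas} and $\sum_ie_i=\sum_jf_j$. If $r/b\geq1/M$, then $Q_n(\zeta)=Q_r(\zeta)=0$ by \eqref{eq:val}. As $H_n$ has at most a simple pole, \eqref{eq:res} holds in this case too.

Set $C(x):=\sum_{r=0}^{b-1}Q_r(\zeta)x^r$. Summing \eqref{eq:res} over $n$ gives
$$
F=C(x)F_0(x^b)+O(t)\quad\text{and}\quad G=\frac{C(x)F_1(x^b)}{bt}+O(1)\,.
$$
Define rational numbers $\kappa_d$ by $F_1/F_0=\sum_{d,s\geq1}\kappa_dx^{ds}/s$, which is equivalent to the product formula in the statement. Since $C(0)=1$, we get
$$
\frac GF=\frac{F_1(x^b)}{btF_0(x^b)}+O(1)=\sum_{d\geq1}\sum_{b\mid r}\frac{\kappa_dx^{dr}}{rt}+O(1)\,.
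$$
The double sum in \eqref{eq:qmirror} has the same polar part at $\zeta$. As $\zeta$ is arbitrary, \eqref{eq:qmirror} holds with $P\in\Q[q^{-1},q][[x]]$. By Lemma \ref{lem:int}, the $\kappa_d$ are integers and $P$ has integer coefficients. Finally, no term has a pole at $q=0$, so $P\in\Z[q][[x]]$.
\end{proof}

From now on, we only consider the quintic. We first recover Property (i) in the form that we need.

\begin{cor}\label{cor:ck}
Every $c_k$ is an integer divisible by $5$.
\end{cor}

\begin{proof}
Here $\Delta(s)=\lfloor5s\r\rfloor-5\lfloor s\rfloor$ is at least $1$ on $[1/5,1)$, and $H_n\in5\cA$. Applying Lemma \ref{lem:int} to \eqref{eq:qmirror} divided by $5$ shows that $5$ divides every $\kappa_d$. Hence $\exp(F_1/F_0)=S(x)^5$ for some $S\in1+x\Z[[x]]$. It follows that $x(z)\in z+z^2\Z[[z]]$ and that $x(z)/z=S(x(z))^{-5}$. To conclude, recall that every element of $1+z\Z[[z]]$ is a product of integer powers of the polynomials $1-z^k$.
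\end{proof}

\section{The cyclotomic expansions of $I_0$ and $I_1$}\label{sec:expansion}

In this section, we show that the expansions of $I_0$ and $I_1$ at every root of unity lie in an explicit module of rank four. We then deduce Theorem \ref{thm:qinst}.

Set
$$
v_0:=1+\frac{\ell^2\Psi'}{t^2}-\frac{2\ell^3\Psi}{t^3}\,,\qquad
v_1:=\ell+\frac{\ell^2\Psi''}{t}-\frac{\ell^3\Psi'}{t^2}\,,\qquad
v_2:=\ell^2\,,\qquad v_3:=\ell^3\,.
$$
For $b\geq1$, we let $\sigma_b$ denote the substitution $(z,\ell,t)\mapsto(z^b,b\ell,b^2t)$.

\begin{prop}\label{prop:local}
There exist $\tau_1,\tau_2,\tau_3\in\Q[[z]]$ with the following property. Set
\begin{equation}\label{eq:m}
m_0:=v_0+\frac{\tau_2\ell^2+\tau_3\ell^3}{t}\quad\text{and}\quad m_1:=v_1+\frac{\tau_1\ell^3}{t}\,\cdot
\end{equation}
Then the expansions of $I_0$ and $I_1$ at any root of unity of order $b$ belong to
$$
\cM_b:=\cO\,\sigma_b(m_0)+\cO\,\sigma_b(m_1)+\cO\,\ell^2+\cO\,\ell^3\,.
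$$
\end{prop}

It is essential that the series $\tau_i$ do not depend on $b$. The proof requires two lemmas.

\subsection{Expansion of the general term}

Set $L(u):=\int_0^u\log\big((\ee^s-1)/s\big)\,\mathrm ds\in u^2\Q[[u]]$, and
$$
U(z,u):=-\sum_{k,s\geq1}c_k\frac{\ee^{su}-1}{s^2}z^{ks}\,,\qquad V(z,u):=L(5u)-5L(u)+U(z,u)\,.
$$
By the definition of the $c_k$, we have
\begin{equation}\label{eq:W}
V(z,u)=\lambda(z)u+W(z,u)\quad\text{with}\quad W\in u^2\Q[[z,u]]\,.
\end{equation}

\begin{lem}\label{lem:term}
Let $q=\zeta\ee^t$ with $\zeta$ of order $b$. There exist $\rho\in1+\ell^2K[[t]][\ell]$ and $\gamma_0,\dots,\gamma_{b-1}\in K[[z,u,t]]$ such that, for all $j\geq0$ and $0\leq r<b$,
$$
a_{bj+r}\,E(z,yq^{bj+r})=\rho\,\gamma_r(z,u,t)\,A_j\Big(\frac\ell{bt}\Big)\exp\left(\frac{V(z^b,bu)-V(0,b\ell)}{b^2t}\right)\,,
$$
where $u=\ell+bjt$.
\end{lem}

\begin{proof}
We begin with $a_{bj}$. Among the factors $1-\ee^uq^{-k}$ with $0\leq k<b$, all but the first are units of $K[[u,t]]$. At $t=0$, their product is $1-\ee^{bu}$. Hence
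$$
\prod_{k=0}^{b-1}(1-\ee^uq^{-k})=-bu\,g(u,t)\,,\quad\text{with}\quad g\in K[[u,t]]\quad\text{and}\quad g(u,0)=\frac{\ee^{bu}-1}{bu}\,\cdot
$$
Grouping the factors of $a_{bj}$ in blocks of length $b$, we obtain
\begin{equation}\label{eq:blocks}
a_{bj}=A_j\Big(\frac\ell{bt}\Big)\,\frac{\prod_{i=1}^{5j}g(5\ell+bit,t)}{\prod_{i=1}^jg(\ell+bit,t)^5}\,\cdot
\end{equation}

Let $S_i$ be the polynomial such that $S_i(0)=0$ and $S_i(X)-S_i(X-1)=X^i$. Its leading term is $X^{i+1}/(i+1)$. Write $\log g=\sum_ig_i(t)u^i$, and set
$$
\Gamma(u):=\sum_{i\geq0}g_i(t)(bt)^iS_i\Big(\frac u{bt}\Big)\,.
$$
The polynomial $t^{i+1}S_i(u/(bt))$ is homogeneous of degree $i+1$ in $(u,t)$, so $t\Gamma\in uK[[u,t]]$. By construction,
$$
\Gamma(u)-\Gamma(u-bt)=\log g(u,t)\quad\text{and}\quad (t\Gamma)\big|_{t=0}=\frac1b\int_0^u\log g(s,0)\,\mathrm ds=\frac{L(bu)}{b^2}\,\cdot
$$
The series $\Lambda(u):=\Gamma(5u)-5\Gamma(u)$ has no linear term in $u$. Therefore
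$$
\Lambda(u)=\frac{V(0,bu)}{b^2t}+\Lambda_0(u)\quad\text{with}\quad\Lambda_0\in u^2K[[u,t]]\,.
$$
The products in \eqref{eq:blocks} telescope, and their quotient is $\exp(\Lambda(u)-\Lambda(\ell))$ with $u=\ell+bjt$. Since $yq^{bj}=\ee^u$, we get
\begin{equation}\label{eq:aexp}
a_{bj+r}=A_j\Big(\frac\ell{bt}\Big)\exp\big(\Lambda(u)-\Lambda(\ell)\big)\frac{(\ee^{5u}q;q)_{5r}}{(\ee^uq;q)_r^5}\,\cdot
\end{equation}
As $r<b$, the last denominator is a unit of $K[[u,t]]$.

We now turn to $E(z,Y)$ with $Y=\ee^uq^r$. In \eqref{eq:aE}, the terms whose index $m$ is not divisible by $b$ belong to $K[[z,u,t]]$. For $m=bs$, we have
$$
\frac{Y^m-1}{m(1-q^m)}=\frac{\ee^{bs(u+rt)}-1}{bs(1-\ee^{bst})}\in-\frac{\ee^{bsu}-1}{b^2s^2t}+K[[u,t]]\,.
$$
Thus $\log E(z,\ee^uq^r)=U(z^b,bu)/(b^2t)+U_r$ for some $U_r\in zK[[z,u,t]]$. In view of \eqref{eq:aexp}, the lemma holds with
$$
\rho:=\exp(-\Lambda_0(\ell))\quad\text{and}\quad\gamma_r:=\exp(\Lambda_0(u)+U_r)\frac{(\ee^{5u}q;q)_{5r}}{(\ee^uq;q)_r^5}\,\cdot
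$$
\end{proof}

\subsection{Reduction to the classical series}

We now sum over $j$ the part of the general term that is not regular. In this subsection, $K=\Q$ and $\cO=\Q[[z,t]]$. For $k\geq0$, we set
$$
\Omega_k:=\sum_{j=0}^\infty u_j^kA_j\Big(\frac\ell t\Big)\exp\left(\frac{V(z,u_j)-V(0,\ell)}{t}\right)z^j\,,\quad\text{where}\quad u_j:=\ell+jt\,.
$$

\begin{lem}\label{lem:module}
There exist $\tau_1,\tau_2,\tau_3\in\Q[[z]]$ such that, with the notation \eqref{eq:m}, every $\Omega_k$ belongs to $\cM_1$. Furthermore, $\Omega_k\in t^{k-3}\cM_1$ for $k\geq3$.
\end{lem}

\begin{proof}
We first ignore the term $W$ in \eqref{eq:W}, and consider
$$
w_i:=\sum_{j=0}^\infty u_j^iA_j\Big(\frac\ell t\Big)\ee^{\lambda u_j/t}z^j\,.
$$
Taking $\varepsilon=\ell/t$ in \eqref{eq:mirror} gives $w_0=F_0(x(z))v_0$. Let $\delta$ be the operator $f\mapsto\ell f+tf'$. Direct computations show that $\delta w_i=(1+\lambda')w_{i+1}$, and that
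$$
\delta v_0=v_1\,,\qquad\delta v_1=(1+\Psi''')v_2\,,\qquad\delta v_2=v_3\,,\qquad\delta v_3=0\,.
$$
By induction on $i$, it follows that
\begin{equation}\label{eq:wi}
w_i=\sum_{s=0}^{\min(i,3)}\theta_{i,s}(z)\,t^{i-s}v_s\quad\text{with}\quad\theta_{i,s}\in\Q[[z]]\,.
\end{equation}
The series $\theta_{0,0}=F_0(x(z))$ and $\theta_{1,1}=\theta_{0,0}/(1+\lambda')$ are units.

Set $\widetilde\Omega_k:=\exp(V(0,\ell)/t)\,\Omega_k$. Since $W^m$ is divisible by $u^{2m}$, expanding $\exp(W/t)$ yields
$$
\widetilde\Omega_k=w_k+\sum_{m\geq1}\sum_{i\geq2m}W_{m,i}(z)\,t^{-m}w_{i+k}\quad\text{with}\quad W_{m,i}\in\Q[[z]]\,.
$$
By \eqref{eq:wi}, the term of index $(m,i)$ is a $\Q[[z]]$-linear combination of the elements $t^{i+k-m-s}v_s$ with $s\leq\min(i+k,3)$. Each power of $t$ occurs only finitely many times. The exponent $i+k-m-s$ is at least $k+1-s$, because $i-m\geq1$. It is also at least $-1$: this follows from $s\leq i+k$ if $m=1$, and from $i-m\geq2$ if $m\geq2$.

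Set $\cN:=\cO\,tv_0+\cO\,tv_1+\cO\,\ell^2+\cO\,\ell^3$. These bounds, together with \eqref{eq:wi} for $w_k$, give the following congruences modulo $\cN$:
\begin{equation}\label{eq:modN}
\widetilde\Omega_0\equiv\theta_{0,0}v_0+\ast\,v_1+\frac{\ast\,\ell^2+\ast\,\ell^3}{t}\,,\qquad
\widetilde\Omega_1\equiv\theta_{1,1}v_1+\frac{\ast\,\ell^3}{t}\,,\qquad
\widetilde\Omega_2\equiv0\,,
\end{equation}
where each $\ast$ denotes an element of $\Q[[z]]$. They also give $\widetilde\Omega_k\in t^{k-3}\cN$ for $k\geq3$.

The factor $\exp(-V(0,\ell)/t)$ belongs to $1+\Q\ell^2/t+\Q\ell^3/t$. We have $\ell^2v_0=\ell^2$ and $\ell^2v_1=\ell^3$, so multiplication by this factor preserves $\cN$ and the form of \eqref{eq:modN}. The same statements thus hold for the series $\Omega_k$.

As $\theta_{0,0}$ and $\theta_{1,1}$ are units, we can choose first $\tau_1$, and then $\tau_2$ and $\tau_3$, such that
$$
\Omega_1\equiv\theta_{1,1}m_1\quad\text{and}\quad\Omega_0\equiv\theta_{0,0}m_0+\ast\,m_1\mod\cN\,.
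$$
Since $\cN\subset\cM_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We take the series $\tau_1,\tau_2,\tau_3$ of Lemma \ref{lem:module}. Fix $i\in\{0,1\}$ and a root of unity of order $b$. With the notation of Lemma \ref{lem:term}, write
$$
\sum_{r=0}^{b-1}(\ee^uq^r)^i\,\gamma_r(z,u,t)\,z^r=\sum_{k\geq0}\pi_k\,(bu)^k\quad\text{with}\quad\pi_k\in\cO\,.
$$
We have $\sigma_b(u_j)=b(\ell+bjt)$ and $\sigma_b(\ell/t)=\ell/(bt)$. Lemma \ref{lem:term} therefore gives
$$
I_i=\rho\sum_{k\geq0}\pi_k\,\sigma_b(\Omega_k)\,.
$$
By Lemma \ref{lem:module}, this sum converges to an element of $\cM_b$. Finally, multiplication by $\rho$ preserves $\cM_b$, because $\ell^2\cM_b$ and $\ell^3\cM_b$ are contained in $\cO\ell^2+\cO\ell^3$.
\end{proof}

\subsection{Polar parts and proof of Theorem \ref{thm:qinst}}

It remains to combine the information obtained at the different roots of unity.

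\begin{proof}[Proof of Theorem \ref{thm:qinst}]
Write $I_i\equiv I_{i,0}+\ell I_{i,1}\bmod\ell^2$. The series $I_{i,0}$ and $I_{i,1}$ are the first two coordinates of $I_i$ in the basis \eqref{eq:basis}, so they belong to $\cA[[z]]$. We have
\begin{equation}\label{eq:modl2}
\sigma_b(m_0)\equiv1\quad\text{and}\quad\sigma_b(m_1)\equiv b\ell\mod\ell^2\,.
\end{equation}
By Proposition \ref{prop:local}, these four series are thus regular at every root of unity. By \eqref{eq:gauss}, they belong to $\Z[q^{-1},q][[z]]$.

At $z=0$, we have $I_0=1$ and $I_1=y$. Hence $D:=I_{0,0}I_{1,1}-I_{0,1}I_{1,0}$ has constant term $1$, and the series
\begin{equation}\label{eq:ab}
\alpha:=I_{1,1}/D\quad\text{and}\quad\beta:=-I_{0,1}/D
\end{equation}
belong to $\Z[q^{-1},q][[z]]$. The series $J:=\alpha I_0+\beta I_1$ lies in $\cA[y][[z]]$ and is congruent to $1$ modulo $\ell^2$. Using \eqref{eq:basis} again, we get
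$$
J=1+\ell^2J_2+\ell^3J_3\quad\text{with}\quad J_2,J_3\in z\cA[[z]]\,.
$$

At a root of unity $\zeta$ of order $b$, the expansion of $J$ belongs to $\cM_b$. By \eqref{eq:modl2}, its coordinates on $\sigma_b(m_0)$ and $\sigma_b(m_1)$ must be $1$ and $0$. Therefore $J-\sigma_b(m_0)$ is regular, that is,
\begin{equation}\label{eq:polar}
J_2=\frac{\Psi'(z^b)}{b^2t^2}+\frac{\tau_2(z^b)}{t}+O(1)\quad\text{and}\quad
J_3=-\frac{2\Psi(z^b)}{b^3t^3}+\frac{b\,\tau_3(z^b)}{t}+O(1)\,.
\end{equation}
In particular, $\tau_2(0)=\tau_3(0)=0$. We can thus define rational numbers $\mu_d$ and $\nu_d$ by
$$
\tau_2=\sum_{d,s\geq1}\mu_dz^{ds}\quad\text{and}\quad\tau_3=\sum_{d,s\geq1}\nu_d\,s\,z^{ds}\,.
$$

Consider the double sums in \eqref{eq:J2} and \eqref{eq:J3}. Their terms are regular at $\zeta$ unless $b$ divides $r$. If $r=bs$, then $q^r=\ee^{rt}$ and
$$
\frac1{q^r-1}=\frac1{rt}+O(1)\,,\qquad
\frac{q^r}{(1-q^r)^2}=\frac1{r^2t^2}+O(1)\,,\qquad
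\frac{q^r(1+q^r)}{(1-q^r)^3}=-\frac2{r^3t^3}+O(1)\,.
$$
Summing over $d$ and $s$, we find exactly the polar parts \eqref{eq:polar}. As $\zeta$ is arbitrary, \eqref{eq:J2} and \eqref{eq:J3} hold with $P_2$ and $P_3$ in $\Q[q^{-1},q][[z]]$.

Lemma \ref{lem:int}, applied to $J_3$ with $k=2$, shows that $n_d/5$ and $\nu_d$ are integers and that $P_3\in\Z[q^{-1},q][[z]]$. The terms of \eqref{eq:J2} that involve $n_d$ then belong to $\cA[[z]]$. We subtract them and apply the same lemma with $k=1$, which gives the assertions on $\mu_d$ and $P_2$.
\end{proof}

\section{Divisibility of the instanton numbers}\label{sec:div}

In this section, we compute $J_3$ modulo $25$ from its definition and compare the result with \eqref{eq:J3}.

The ring $\cA/5\cA$ is a subring of $\mathbb F_5(q)$. We let $\operatorname{ord}$ denote the valuation of $\mathbb F_5(q)$ at $q=1$. Then $\operatorname{ord}(1-q^k)$ is the largest power of $5$ dividing $k$.

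\begin{prop}\label{prop:mod25}
The series $J_3$ belongs to $5\cA[[z]]$. Furthermore, the reduction modulo $5$ of each coefficient of $J_3/5$ has at most a simple pole at $q=1$.
\end{prop}

In characteristic $5$, the fractions $\omega_k$ have poles of unbounded order at $q=1$. The next lemma shows that one cyclotomic factor of $Q_n$ is enough to cancel those that will occur.

\begin{lem}\label{lem:cancel}
For $1\leq k\leq n$ and $0\leq i\leq3$, the reduction of $Q_n\omega_k^i$ modulo $5$ has no pole at $q=1$.
\end{lem}

\begin{proof}
Let $s$ be such that $5^s\leq n<5^{s+1}$. Then $\operatorname{ord}(\omega_k^i)\geq-3\cdot5^s$. On the other hand, $\Delta(n/5^{s+1})=\lfloor n/5^s\rfloor\geq1$, so $\phi_{5^{s+1}}$ divides $Q_n$ by \eqref{eq:val}. This cyclotomic polynomial is congruent to $(q-1)^{4\cdot5^s}$ modulo $5$. Hence $\operatorname{ord}(Q_n)\geq4\cdot5^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mod25}]
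Set $\cB:=\cA[1/6]$, so that $\cB/5\cB=\cA/5\cA$ and $\cB[y]=\cB[\ell]$. The congruences below take place in $\cB[\ell][[z]]$. Since $\ell^4=0$, the series $\exp(f)$ and $\log(1+f)$ belong to this ring whenever $f$ is a multiple of $\ell$.

By \eqref{eq:an}, we have $a_n=Q_n\exp(5X_n)$, where
$$
X_n:=\frac15\sum_{k=1}^{5n}\log\big(1+(y^5-1)\omega_k\big)-\sum_{k=1}^n\log\big(1+(y-1)\omega_k\big)\,.
$$
As $y^5-1\equiv5\ell\bmod25$, the element $X_n$ belongs to $\ell\cB[\ell]$, and
\begin{equation}\label{eq:X}
X_n\equiv\ell\sum_{k=1}^{5n}\omega_k-\sum_{k=1}^n\log\big(1+(y-1)\omega_k\big)\mod5\,.
\end{equation}
By \eqref{eq:aE}, we have $E(z,yq^n)=E(z,q^n)\exp(5Y_n)$, where
\begin{equation}\label{eq:Y}
Y_n:=\sum_{k,m\geq1}\frac{c_k}5\left(\ell+\frac{m\ell^2}2+\frac{m^2\ell^3}6\right)\frac{q^{nm}z^{km}}{1-q^m}\,\cdot
\end{equation}
By Corollary \ref{cor:ck}, this series belongs to $\ell\cB[\ell][[z]]$.

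Set $T_n:=Q_nE(z,q^n)z^n$, which lies in $\Z[q][[z]]$ by \eqref{eq:Eqn}. We obtain
$$
I_0\equiv\sum_nT_n(1+5X_n+5Y_n)\mod25\quad\text{and}\quad I_1\equiv y\sum_nq^nT_n\mod5\,.
$$
In particular, $I_{0,1}$ is divisible by $5$. By \eqref{eq:ab}, we can write $\beta=5\beta_1$ with $\beta_1\in\Z[q^{-1},q][[z]]$. Let $X_{n,3}$ and $Y_{n,3}$ be the coefficients of $\ell^3$ in $X_n$ and $Y_n$. Taking the coefficient of $\ell^3$ in $\alpha I_0+\beta I_1$, we see that $J_3$ is divisible by $5$ and that
$$
\frac{J_3}5\equiv\frac{\beta_1}6\sum_nq^nT_n+\alpha\sum_nT_nX_{n,3}+\alpha\sum_nT_nY_{n,3}\mod5\,.
$$

We examine these three terms modulo $5$. The coefficients of the first one are Laurent polynomials. By \eqref{eq:X}, the element $X_{n,3}$ is a linear combination of the $\omega_k^i$ with $k\leq n$ and $i\leq3$. Lemma \ref{lem:cancel} then shows that the coefficients of the second term have no pole at $q=1$. Finally, because of the factor $m^2$ in \eqref{eq:Y}, only the indices $m$ prime to $5$ contribute to $Y_{n,3}$. For these indices, $\operatorname{ord}(1-q^m)=1$, so the coefficients of the third term have at most simple poles at $q=1$.
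\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clemens}]
By Proposition \ref{prop:mod25}, we can apply Lemma \ref{lem:int} to \eqref{eq:J3} divided by $5$. Hence all the numbers $n_d/25$ and $\nu_d/5$ are integers, and $P_3/5\in\Z[q^{-1},q][[z]]$.

Assume that some $n_d$ is not divisible by $125$, and take the least such $d$. Modulo $5$, the coefficient of $z^d$ in $J_3/5$ is then the sum of a Laurent polynomial and of
$$
\frac{n_d}{25}\,\frac{q(1+q)}{(1-q)^3}+\sum_{r\mid d}\frac{\nu_{d/r}}5\,\frac{r^2}{q^r-1}\,\cdot
$$
In the last sum, the terms with $5\mid r$ vanish, and the others have at most simple poles at $q=1$. The first term has a pole of order $3$, since $n_d/25$ and the value of $q(1+q)$ at $q=1$ are non-zero in $\mathbb F_5$. This contradicts Proposition \ref{prop:mod25}.
\end{proof}

\section{Examples}\label{sec:ex}

We close with two numerical illustrations, which are not used in the proofs.

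\subsection{The coefficient of degree one}

We have $c_1=770$ and
$$
A_1(\varepsilon)=120+770\varepsilon+575\varepsilon^2-1150\varepsilon^3+O(\varepsilon^4)\,.
$$
Up to a Laurent polynomial in $q$, the coefficient of $z$ in $\alpha I_0+\beta I_1$ is $a_1+770(y-1)/(1-q)$. For $q=\ee^t$, Equality \eqref{eq:blocks} gives
$$
a_1=A_1(\ell/t)\exp\Big(10\ell+5t+5\ell^2+\frac{35}6\ell t+\frac{25}{12}t^2+\cdots\Big)\,,
$$
where the omitted terms have degree at least $4$ in $(\ell,t)$. The polar part of this coefficient is therefore
$$
\ell^2\left(\frac{575}{t^2}+\frac{10190}t\right)+\ell^3\left(-\frac{1150}{t^3}+\frac{57555}t\right)\,.
$$
We read off $n_1/5=575$, $\mu_1=10190$, and $\nu_1=57555$. The number $\nu_1$ is divisible by $5$ but not by $25$. Thus the simple pole allowed by Proposition \ref{prop:mod25} does occur, and $J_3$ itself is not divisible by $25$.

\subsection{The intersection of two cubics}

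A divisibility by a power of $p$ observed in degrees prime to $p$ need not persist in the other degrees. For the intersection of two cubics in $\mathbb P^5$, the first four instanton numbers are \cite{LT}
$$
1053\,,\qquad52812\,,\qquad6424326\,,\qquad1139448384\,.
$$
Those of degrees $1$, $2$, and $4$ are multiples of $3^4$, whereas the one of degree $3$ has $3$-adic valuation $3$. Theorem \ref{thm:clemens} shows that, for the quintic and the prime $5$, no such drop occurs in any degree.

\end{document}
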